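\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bt}{\mathbf t}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Tridiagonal formulas for partitions in numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given parts $u_1\le u_2\le\cdots$ and bounds $b_1,b_2,\dots$, let $\Phi(n;\bt)$ be the sum of the monomials $\prod t_i^{d_i}$ over all representations $n=\sum d_iu_i$ with $0\le d_i\le b_i$. For distinct Fibonacci parts and equal variables, Weinstein expressed $\Phi$ by tridiagonal determinants read off from the Zeckendorf partition of $n$.

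We prove such a formula, with independent variables, for a class of systems defined by recurrences of variable order. It contains the $m$-bonacci, Ostrowski and hyperbinary systems. We then determine all complete systems for which a tridiagonal formula, or any formula by $2\times2$ matrices, exists.

As applications, we bound $\Phi$ at roots of unity of orders $2$ and $3$ and find a sharp zero-free region. We also extend Weinstein's bound $\sqrt{n+1}$ for the number of partitions, and prove his convex hull conjecture after a small correction.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{system} $U$ is a finite or infinite sequence of pairs $(u_i,b_i)$ of natural numbers with $u_1\le u_2\le\cdots$, and with $u_i\to\infty$ in the infinite case. A \emph{partition} of $n$ in $U$ is an integer vector $d$ such that
\[
n=\sum_i d_iu_i,\qquad 0\le d_i\le b_i .
\]
Put
\[
\Phi(n;\bt):=\sum_d\bt^d,\qquad \bt^d:=t_1^{d_1}t_2^{d_2}\cdots,
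\]
the sum being over all partitions of $n$. When all $t_i$ equal $t$ we write $\Phi(n;t)$; this polynomial counts partitions by their number of parts. Let $F(n):=\Phi(n;1)$ and $\chi(n):=\Phi(n;-1)$.

The \emph{Fibonacci system} has $b_i=1$ and $u_i=f_i$, where $f_0=f_1=1$ and $f_i=f_{i-1}+f_{i-2}$. Let $n=f_{i_1}+\dots+f_{i_\lambda}$, with $i_1\ge1$ and $i_l-i_{l-1}\ge2$, be the Zeckendorf partition, and set
\[
a_1=\Big\lfloor\frac{i_1-1}2\Big\rfloor+1,\qquad a_l=\Big\lfloor\frac{i_l-i_{l-1}}2\Big\rfloor+1\quad(l\ge2).
\]
The main theorem of Weinstein \cite[Th.~2.11]{W} says that $\Phi(n;t)$ is a tridiagonal determinant of order $\lambda$. Its diagonal entries are $t+\dots+t^{a_l}$ and its subdiagonal entries are $1$. The entry in position $(l-1,l)$ is $t^{a_l+1}$ if $i_l\equiv i_{l-1}\pmod 2$, and $0$ otherwise. The zeros split the determinant into the product written in \cite{W}.

We extend this theorem and find the limit to which it can be extended.

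Theorem \ref{main} gives a tridiagonal formula for the full polynomial $\Phi(n;\bt)$, in terms of the greedy partition of $n$, for every \emph{admissible} system (Definition \ref{adm}). For example, a sequence of distinct parts is admissible if each term either exceeds the sum of all earlier terms or is the sum of two or more terms immediately before it. The number of summands may depend on the term in any way.

Section \ref{range} contains the converse. A system is \emph{complete} if $u_i\le1+\sum_{j<i}b_ju_j$ for all $i$. Theorem \ref{class} gives an arithmetic condition which is necessary and sufficient for a complete system to have a tridiagonal formula. If $u_i\le\sum_{j<i}b_ju_j$ for all $i\ge2$, this condition is exactly admissibility. When it fails, there is no formula by products of $2\times2$ matrices either. The converse concerns the polynomial $\Phi(n;\bt)$; we do not rule out accidental formulas for its specializations.

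In Section \ref{values} we use the formula to study the values and zeros of $\Phi$. In the Fibonacci system, all nonzero roots of $\Phi(n;t)$ satisfy $\phi^{-2}<|t|<\phi^2$, and neither constant can be improved. Section \ref{upper} is independent of the others. It proves $F(n)\le\sqrt{n+1}$ for all sequences of distinct parts with $u_i\ge u_{i-1}+u_{i-2}$, and settles Conjecture 9.1 of \cite{W}.

\emph{History}. Most earlier formulas concern $F(n)$ only. For Fibonacci numbers, Berstel \cite{B} expressed it by a product of $2\times2$ matrices; see also \cite{CS}. Matrix formulas were obtained for $m$-bonacci numbers by Koc\'abov\'a, Mas\'akov\'a and Pelantov\'a \cite{KMP}, and for second order recurrences by Edson \cite{E}. Edson and Zamboni \cite{EZ} wrote $F(n)$ as a sum of binomial coefficients reduced modulo $2$; their method covers the generalized Ostrowski systems attached to episturmian words. Larger matrices are available for fixed recurrences of Pisot type \cite{DST}. The fixed recurrences that occur below are the confluent ones of Frougny \cite{Fr}.

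Two works besides \cite{W} are particularly close to Theorem \ref{main}. Diao \cite{D} showed that partitions into distinct terms of an $m$-bonacci recurrence form a modular lattice. McConville, Propp and Sagan \cite{MPS} identified hyperbinary partitions with the order ideals of a fence, and related their length polynomial to the $q$-rationals of \cite{MO1}. Theorem \ref{main} and Corollary \ref{lattice} cover both settings. Splitting the greedy parts one at a time and subtracting the conflicts is Weinstein's idea. What makes it work without a fixed recurrence is Lemma \ref{rel}.

\smallskip\noindent\textbf{Notation:}\smallskip

$\phi:=\frac12(1+\sqrt5)$.

$S_l:=b_1u_1+\dots+b_lu_l$, and $S_0:=0$.

$r_l(d):=d_1u_1+\dots+d_lu_l$, the \emph{$l$th remainder} of a vector $d$.

\section{The number of partitions in an admissible system}\label{formula}

We first describe the determinants, and then the systems to which they apply.

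\begin{definition}
A \emph{relation} is a nonzero integer vector $s$ of finite support with $\sum s_ju_j=0$. If $p$ and $i$ are the least and greatest indices in its support, its \emph{span} is $\{p+1,\dots,i\}$. A family of relations is \emph{separated} if their spans are pairwise disjoint.
\end{definition}

Note that $r_l(s)=0$ unless $l+1$ lies in the span of $s$.

\begin{definition}
A \emph{scheme} is a separated family of relations arranged in finite, possibly empty, lists $C_1,\dots,C_\lambda$. Some of the nonempty lists $C_l$ with $l\ge2$ are declared \emph{linked}. Let $k_l$ be the length of $C_l$, and let $\sigma_l(m)$ be the sum of its first $m$ terms. Put
\[
\xi_l:=\sum_{m=0}^{k_l}\bt^{\sigma_l(m)},\qquad
\eta_l:=\begin{cases}\bt^{\sigma_l(k_l)}&\text{if $C_l$ is linked},\\0&\text{otherwise}.\end{cases}
\]
The \emph{determinant of the scheme} is
\[
\Delta:=\begin{vmatrix}
\xi_1&\eta_2&&\\
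1&\xi_2&\ddots&\\
&\ddots&\ddots&\eta_\lambda\\
&&1&\xi_\lambda
\end{vmatrix},
\]
with $\Delta=1$ for $\lambda=0$.
\end{definition}

\begin{definition}\label{adm}
An index $i$ is \emph{splittable} if $u_i\le S_{i-1}$. A system is \emph{admissible} if every splittable index $i$ satisfies the following conditions.
\begin{itemize}
\item[(A1)] For some $p=p(i)<i$ and some integer $c=c(i)$ with $1\le c\le b_p$,
\[
u_i=b_{i-1}u_{i-1}+\dots+b_{p+1}u_{p+1}+c\,u_p .
\]
\item[(A2)] $S_{i-1}-u_i<u_j$ whenever $p(i)<j<i$.
\item[(A3)] $S_{i-1}<2u_i$ if $b_i\ge2$ or if $i$ is a value of the function $p$.
\end{itemize}
The numbers $p$ and $c$ are uniquely determined. The \emph{splitting} $s^i$ is the relation given by (A1): its coordinates are $-1$ at $i$, $b_j$ at each $j$ with $p<j<i$, $c$ at $p$, and zero elsewhere.
\end{definition}

\begin{remark}
If (A1) always holds with $p(i)\le i-2$, then (A2) and (A3) are automatic. Indeed, in this case $S_k<u_{k+1}+u_k$ for all $k\ge1$. This is clear if $k+1$ is not splittable. Otherwise induction gives
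\[
S_k=b_ku_k+S_{k-1}<b_ku_k+u_{k-1}+u_k\le u_{k+1}+u_k .
\]
Taking $k=i-1$ gives (A3). Taking $k=p(i)$ gives $S_{i-1}-u_i=S_p-cu_p<u_{p+1}$, which is (A2).
\end{remark}

Thus the following systems, and all their initial segments, are admissible.
\begin{itemize}
\item The sequences of distinct parts described in the Introduction. These include the $m$-bonacci numbers and the sequences $f_a,f_{a+1},\dots$ with $a\ge1$.
\item All Ostrowski systems: $u_1=1$, $u_2=b_1+1$, $u_{i+1}=b_iu_i+u_{i-1}$, with arbitrary $b_i$.
\item The confluent systems: $b_i=b$ and
\begin{equation}\label{confl}
u_i=b(u_{i-1}+\dots+u_{i-m+1})+c\,u_{i-m},\qquad 1\le c\le b,
\end{equation}
where $m\ge2$ and $u_i=(b+1)^{i-1}$ for $i\le m$.
\end{itemize}
The powers $u_i=c^{i-1}$ with $b_i=b$ and $c\le b\le2c-2$ are admissible too, because $S_{i-1}<2u_i$. The case $b=c=2$ gives hyperbinary partitions.

For the rest of this section the system is admissible and $n$ has at least one partition.

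\begin{definition}
The \emph{greedy partition} $z$ of $n$ is its lexicographically largest partition, coordinates being compared from the largest index downwards. Let $i_1<\dots<i_\lambda$ be the indices with $z_i>0$, and let $i_0=0$.
\end{definition}

By Lemma \ref{greedy} below, the usual greedy algorithm finds $z$.

\begin{definition}\label{schemen}
For $1\le l\le\lambda$, let $J_l$ be the longest initial piece of the sequence $i_l,\ p(i_l),\ p(p(i_l)),\dots$ in which every term $j$ is splittable and satisfies
\begin{equation}\label{chain}
p(j)>i_{l-1},\qquad\text{or}\qquad p(j)=i_{l-1}\ \text{ and }\ z_{p(j)}+c(j)\le b_{p(j)}+1 .
\end{equation}
The \emph{scheme of $n$} consists of the lists $C_l=(s^j)_{j\in J_l}$. A nonempty list $C_l$ is linked if the last term $j$ of $J_l$ has $p(j)=i_{l-1}$ and $z_{p(j)}+c(j)=b_{p(j)}+1$.
\end{definition}

The spans of the terms of $C_l$ are disjoint subsets of $\{i_{l-1}+1,\dots,i_l\}$, so this is a scheme.

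\begin{theorem}\label{main}
In an admissible system, let $z$ be the greedy partition of $n$, and let $\Delta$ be the determinant of the scheme of $n$. Then
\[
\Phi(n;\bt)=\bt^z\,\Delta .
\]
\end{theorem}

In the Fibonacci system, the splittable indices are the $i\ge3$, with $p(i)=i-2$ and $c(i)=1$. Hence $k_l=a_l-1$, and $C_l$ is linked exactly when $l\ge2$ and $i_l\equiv i_{l-1}\pmod2$. For equal variables $t\xi_l=t+\dots+t^{a_l}$, and $t^2\eta_l=t^{a_l+1}$ for a linked list. This is Weinstein's theorem.

For an example of variable order, take the distinct parts $1,2,3,6,9,15,30,45$ and $n=51=u_4+u_8$. Then $J_1=(4)$, $J_2=(8,6)$, and $C_2$ is linked. So
\[
\Phi(51;t)=t^2\begin{vmatrix}1+t^2&t^2\\1&1+t+t^2\end{vmatrix}=t^2+t^3+t^4+t^5+t^6 .
\]

We need four lemmas.

\begin{lemma}\label{greedy}
For every $i$ we have $z_i=\min\big(b_i,\lfloor r_i(z)/u_i\rfloor\big)$.
\end{lemma}

\begin{proof}
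Otherwise take the least $i$ with $z_i<b_i$ and $r_{i-1}(z)\ge u_i$. Then $i$ is splittable, and
\[
\sum_{j<i}(b_j-z_j)u_j\le S_{i-1}-u_i .
\]
By (A2), $z_j=b_j$ for $p<j<i$, where $p=p(i)$. Hence $r_p(z)\ge c(i)u_p$. If $z_p<c(i)$, then $z_p<b_p$ and $r_{p-1}(z)\ge u_p$, contrary to the choice of $i$. So $z_p\ge c(i)$, and $z-s^i$ is a partition larger than $z$. This is impossible.
\end{proof}

\begin{lemma}\label{rel}
Every relation $e$ with $|e_j|\le b_j$ for all $j$ has the form $\sum_{j\in X}\pm s^j$, where the family $(s^j)_{j\in X}$ is separated.
\end{lemma}

\begin{proof}
Let $i$ be the greatest index in the support of $e$. We prove by induction on $i$ that such an expression exists with $\max X=i$. For the sake of the induction, we allow the bound $|e_i|\le b_i$ to fail when $i$ is a value of $p$.

We have $|e_i|u_i\le S_{i-1}$, so $i$ is splittable. If $b_i\ge2$ or $i$ is a value of $p$, then (A3) gives $|e_i|=1$. Otherwise $|e_i|\le b_i=1$. Changing the sign of $e$ if necessary, assume $e_i=-1$. Then
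\[
\sum_{j<i}(b_j-e_j)u_j=S_{i-1}-u_i ,
\]
and all terms on the left are nonnegative. By (A2), $e_j=b_j$ for $p(i)<j<i$.

Therefore $e-s^i$ vanishes above $p(i)$ and agrees with $e$ below $p(i)$. Either it is zero, or the inductive hypothesis applies to it. The spans obtained from it lie in $\{1,\dots,p(i)\}$, and so are disjoint from the span of $s^i$.
\end{proof}

\begin{lemma}\label{pos}
Every partition $d$ of $n$ can be written uniquely as $d=z+\sum_{j\in X}s^j$ with $(s^j)_{j\in X}$ separated.
\end{lemma}

\begin{proof}
By Lemma \ref{rel}, $d-z=\sum_{j\in X}\varepsilon_js^j$ for a separated family and signs $\varepsilon_j=\pm1$. Put
\[
z'=z-\sum_{\varepsilon_j=-1}s^j .
\]
We claim that each $z'_k$ lies between $z_k$ and $d_k$. This is clear if at most one term of the family is nonzero at $k$. Otherwise exactly two are: $k\in X$ and $k=p(j)$ for one $j\in X$. Their contributions to $d_k-z_k$ are $-\varepsilon_k$ and $\varepsilon_jc(j)$. If $\varepsilon_j=\varepsilon_k$, then $z'_k$ is $z_k$ or $d_k$. If $\varepsilon_j\ne\varepsilon_k$, the two contributions have the same sign, and the claim holds again.

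So $z'$ is a partition of $n$. If some $\varepsilon_j$ were $-1$, it would be lexicographically larger than $z$. Thus all signs are positive. Uniqueness holds because the splittings are linearly independent.
\end{proof}

Given a scheme, call an integer vector $m=(m_1,\dots,m_\lambda)$ \emph{allowed} if $0\le m_l\le k_l$ for all $l$, and
\begin{equation}\label{allowed}
m_l=k_l\ \Longrightarrow\ m_{l-1}\ge1\qquad\text{for every linked list $C_l$}.
\end{equation}
Put $\sigma(m):=\sum_l\sigma_l(m_l)$.

\begin{lemma}\label{det}
For every scheme, $\Delta=\sum_m\bt^{\sigma(m)}$, where $m$ runs over the allowed vectors.
\end{lemma}

\begin{proof}
Let $D_l$ be this sum for the scheme $C_1,\dots,C_l$. Then $D_0=1$ and $D_1=\xi_1$. To obtain $D_l$ from $\xi_lD_{l-1}$ when $C_l$ is linked, we must remove the terms with $m_l=k_l$ and $m_{l-1}=0$. Linked lists are nonempty, so $m_{l-1}=0$ imposes no condition on $m_{l-2}$. Hence in all cases
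\begin{equation}\label{rec}
D_l=\xi_lD_{l-1}-\eta_lD_{l-2}.
\end{equation}
The leading principal minors of $\Delta$ satisfy the same recurrence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(s^j)_{j\in X}$ be separated. Looking at each coordinate, we see that $z+\sum_{j\in X}s^j$ is a partition if and only if every $j\in X$ satisfies:
\begin{itemize}
\item[(i)] $z_k=0$ for $p(j)<k<j$;
\item[(ii)] $z_j>0$, or $j=p(j')$ for some $j'\in X$;
\item[(iii)] $z_{p(j)}+c(j)\le b_{p(j)}$, or else $z_{p(j)}+c(j)=b_{p(j)}+1$ and $p(j)\in X$.
\end{itemize}

Suppose these conditions hold, and let $j\in X$. Apply (ii) repeatedly until an index $i_l$ is first reached. This exhibits $j$ as a term of the sequence $i_l,p(i_l),\dots$, with all earlier terms in $X$. Together with (i), it shows that $z$ vanishes strictly between $p(j)$ and $i_l$. Thus $p(j)\ge i_{l-1}$. By (iii), the index $j$ and all earlier terms satisfy \eqref{chain}. So $X$ is a union of initial pieces of $J_1,\dots,J_\lambda$.

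Conversely, let $X$ be such a union, the pieces having lengths $m_1,\dots,m_\lambda$. The family is separated, and (i) and (ii) hold. Let $j\in X\cap J_l$. If $p(j)>i_{l-1}$, then $z_{p(j)}=0$ and (iii) holds. If $p(j)=i_{l-1}$, then $j$ is the last term of $J_l$. In that case (iii) is automatic when $C_l$ is not linked, and means $m_{l-1}\ge1$ when it is. Thus (iii) is equivalent to \eqref{allowed}.

By Lemma \ref{pos}, the map $m\mapsto z+\sigma(m)$ is therefore a bijection from the allowed vectors onto the partitions of $n$. Lemma \ref{det} completes the proof.
\end{proof}

\begin{corollary}\label{lattice}
In an admissible system with $u_1<u_2<\cdots$, the partitions of $n$ form a distributive lattice under refinement.
\end{corollary}

\begin{proof}
The allowed vectors are closed under coordinatewise minimum and maximum. So it suffices to show that $z+\sigma(m')$ refines $z+\sigma(m)$ exactly when $m\le m'$.

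If $m\le m'$, pass from $m$ to $m'$ by repeatedly adding $1$ to the first coordinate in which they differ. All intermediate vectors are allowed, and each step splits one part.

Conversely, refinement cannot decrease a remainder. If $j$ is the $a$th term of $J_l$, then $r_{j-1}(\sigma(m))$ equals $u_j$ for $m_l\ge a$ and $0$ otherwise. Hence refinement implies $m\le m'$.
\end{proof}

\section{When does a tridiagonal formula exist}\label{range}

In this section we find all complete systems that have a formula of the kind given by Theorem \ref{main}. In a complete system $u_1=1$, and by induction every integer in $[0,S_l]$ has a partition supported on the first $l$ indices.

\begin{definition}
An index $l$ of a complete system is \emph{tight} if $u_l=S_{l-1}+1$. Define sets $G_0,G_1,\dots$ of natural numbers as follows. The set $G_l$ contains every $g>S_l$. It contains a number $g\le S_l$ exactly in these cases:
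\begin{itemize}
\item[(G1)] $g>b_lu_l$, $\ S_l-g<u_l$, and $g-b_lu_l\in G_{l-1}$;
\item[(G2)] $g\le b_lu_l$, $\ u_l\mid g$, and $S_{l-1}<2u_l$;
\item[(G3)] $g<b_lu_l$, $\ u_l\nmid g$, the index $l$ is tight, and the least positive residues of $g$ and $-g$ modulo $u_l$ both lie in $G_{l-1}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{class}
For any system the following conditions are equivalent, where $n$ runs over the natural numbers that have a partition.
\begin{itemize}
\item[(a)] Every $\Phi(n;\bt)$ equals $\bt^z\Delta$, where $z$ is some partition of $n$ and $\Delta$ is the determinant of some scheme.
\item[(b)] Every $\Phi(n;\bt)$ is an entry of a product $M_N(t_N)\cdots M_1(t_1)$ of $2\times2$ matrices. The entries of $M_j$ are arbitrary functions of $t_j$, and may depend on $n$ in any way.
\item[(c)] For all $n$ and $l$, the remainder $r_l$ takes at most two values on the partitions of $n$.
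\end{itemize}
For a complete system they are also equivalent to:
\begin{itemize}
\item[(d)] For every $i$ we have $u_i\in G_{i-1}$, and $S_{i-1}<2u_i$ if $b_i\ge2$.
\end{itemize}
\end{theorem}

Call a set of integers \emph{$l$-sparse} if every interval $[n-S_l,n]$ contains at most two of its points. Call a finite set $H$ of integers \emph{$l$-good} if, for each $k$ with $0\le k\le l$, the set
\begin{equation}\label{sumset}
H+\Big\{\sum_{k<j\le l}d_ju_j\ \Big|\ 0\le d_j\le b_j\Big\}
\end{equation}
is $k$-sparse. Subsets and translates of an $l$-good set are $l$-good.

\begin{lemma}\label{good}
In a complete system, $\{0\}$ is $l$-good if and only if the condition in {\rm(d)} holds for all $i\le l$. In that case, for $g\ge1$, the set $\{0,g\}$ is $l$-good if and only if $g\in G_l$.
\end{lemma}

\begin{proof}
A point of \eqref{sumset} in $[n-S_k,n]$ can only come from a point of $H$ in $[n-S_l,n]$. This gives the following principle.
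\begin{quote}
If $\{0\}$ is $l$-good, then $H$ is $l$-good exactly when it is $l$-sparse and every pair of consecutive points of $H$ at distance at most $S_l$ is $l$-good.
\end{quote}

We use induction on $l$, the case $l=0$ being trivial. Each of the two conditions in the first assertion implies the same condition for $l-1$. So we may assume that both hold for $l-1$. Write $u=u_l$, $b=b_l$ and $A=\{0,u,\dots,bu\}$. The set $\{0\}$ is $l$-good exactly when $A$ is $(l-1)$-good. By the principle, this means that $u\in G_{l-1}$, and that $S_{l-1}<2u$ if $b\ge2$. The first assertion follows.

Now let $\{0\}$ be $l$-good. For $g>S_l$, the principle shows that $\{0,g\}$ is $l$-good. For $g\le S_l$ we must decide when $H=A\cup(g+A)$ is $(l-1)$-good. We already know that $u\in G_{l-1}$.

If $g>bu$, the gaps of $H$ are $u$ and $g-bu$. Since $A$ is $(l-1)$-sparse, $H$ is so exactly when $u+(g-bu)>S_{l-1}$. This gives (G1).

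If $g\le bu$ and $u\mid g$, then $H$ is a progression with difference $u$ and at least three terms. This gives (G2).

Otherwise $g=ku+v$ with $0\le k<b$ and $0<v<u$. The gaps of $H$ are $v$, $u-v$ and possibly $u$. Among any three points of $H$, two are congruent modulo $u$. Also, $H$ contains the three points $ku$, $g$, $(k+1)u$. So $H$ is $(l-1)$-sparse exactly when $u>S_{l-1}$, that is, when $l$ is tight. This gives (G3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Fix $n$, and choose $N$ so that its partitions use only indices $\le N$. Let $R_l$ be the set of values of $r_l$ on these partitions. Then $R_N=\{n\}$ and $R_0=\{0\}$. Join $r\in R_l$ to $r'\in R_{l-1}$ when $r-r'=d_lu_l$ for an integer $0\le d_l\le b_l$, and give this edge the weight $t_l^{d_l}$. The partitions of $n$ are the descending paths from $R_N$ to $R_0$, and every vertex lies on such a path.

(c)$\Rightarrow$(b). Take for $M_l$ the matrix of weights between $R_l$ and $R_{l-1}$, padded with zeros.

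(b)$\Rightarrow$(c). Sorting the paths by their vertex in $R_l$ gives
\[
\Phi(n;\bt)=\sum_{r\in R_l}P_r(t_{l+1},\dots,t_N)\,Q_r(t_1,\dots,t_l).
\]
The $P_r$ are nonzero and no two of them share a monomial, so they are linearly independent. The same holds for the $Q_r$. Hence $\Phi$ has rank $|R_l|$ as a tensor in these two groups of variables. By (b), this rank is at most $2$.

(a)$\Rightarrow$(c). By Lemma \ref{det}, every partition is $z$ plus a sum of distinct relations of the scheme. At most one of these relations has $r_l\ne0$.

(c)$\Rightarrow$(a). Call a level $l$ \emph{double} if $|R_l|=2$. The graph between two adjacent double levels has no isolated vertex, so it contains a perfect matching. Label the vertices of each double level by $0$ and $1$, in such a way that equal labels on adjacent double levels are always joined. A level with one vertex is joined to all vertices of the adjacent levels.

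A path is thus a choice of a label $x_l$ on each double level. On two adjacent double levels the condition is $x_l=x_{l-1}$, or $x_l\ge x_{l-1}$, or $x_l\le x_{l-1}$, or none. Merge the levels connected by equalities into \emph{runs}. Each run has a single label. The sets of runs that can have label $1$ are the order ideals of a partial order on the runs.

Let $z$ be the path with all labels $0$. Since $d_l=(r_l-r_{l-1})/u_l$, every partition has the form $z+\sum_\rho x_\rho s_\rho$, where $\rho$ ranges over the runs and the vectors $s_\rho$ are fixed. Each $s_\rho$ is a difference of two partitions, because some two order ideals differ in $\rho$ alone. So $s_\rho$ is a relation, and its span is $\{l+1\mid l\in\rho\}$. These relations are separated.

List the runs from top to bottom, and cut the list between any two neighbours whose condition is not $x_{\rm upper}\ge x_{\rm lower}$. Call the pieces $C_\lambda,\dots,C_1$. Declare $C_l$ linked if the condition between $C_l$ and $C_{l-1}$ is $x_{\rm upper}\le x_{\rm lower}$. The choices of labels now correspond to the allowed vectors of this scheme, and Lemma \ref{det} gives (a).

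(c)$\Leftrightarrow$(d). Let $H_l$ be the set of all sums $\sum_{j>l}d_ju_j$ with $0\le d_j\le b_j$. By completeness,
\[
R_l=\{n-h\mid h\in H_l\cap[n-S_l,n]\}.
\]
So (c) says that every $H_l$ is $l$-sparse. Equivalently, $\{0\}$ is $l$-good for every $l$. Now apply Lemma \ref{good}.
\end{proof}

Suppose that the tight indices of a complete system $U$ are exactly $1,\dots,k$. Then every $r\in[0,S_k]$ has a unique partition supported on these indices. Let $U^*$ be obtained by replacing the first $k$ pairs by the single pair $(1,S_k)$. The partitions of $n$ in $U$ and in $U^*$ correspond bijectively. To obtain $\Phi$ for $U$ from $\Phi$ for $U^*$, replace the $r$th power of the first variable by the monomial of the partition of $r$. If $k=1$, then $U^*=U$.

\begin{corollary}\label{iff}
Such a system $U$ satisfies {\rm(a)--(d)} if and only if $U^*$ is admissible.
\end{corollary}

\begin{proof}
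For $l<k$ the remainder $r_l$ is determined by $r_k$. So (c) holds for $U$ exactly when it holds for $U^*$, and we may assume $U=U^*$. Then (G3) never applies, since the only tight index is $1$ and $u_1=1$.

For a splittable $i$, the condition $u_i\in G_{i-1}$ now means that (G1) applies at the levels $i-1,\dots,p+1$, and (G2) at some level $p$. The difference $S_l-g$ stays equal to $S_{i-1}-u_i$ during these steps. So the condition amounts to (A1), (A2) and $S_{p-1}<2u_p$. Hence (d) is admissibility.
\end{proof}

For example, the distinct Lucas parts $1,2,3,4,7,11,\dots$ have $k=2$, and $U^*$ is admissible. So Theorem \ref{main} counts their partitions. On the other hand, (A1) fails in $U^*$ for the distinct parts $1,2,3,4,6,9,\dots$ given by $u_i=u_{i-1}+u_{i-3}$, at the part $6$. Fibonacci parts with a constant bound $b\ge2$ violate the inequality in (d). Neither of these last two kinds of system has a formula by $2\times2$ matrices.

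The next statement assumes no recurrence.

\begin{corollary}
Let an infinite complete system have $b_i=b$ for all $i$, and let $u_{i+1}/u_i\to\beta$, where $1<\beta<b+1$. If it satisfies {\rm(a)--(d)}, then \eqref{confl} holds for all large $i$, with fixed $m\ge1$ and $c$. For $b=1$ this is the $m$-bonacci recurrence.
\end{corollary}

\begin{proof}
We have $S_{i-1}/u_i\to b/(\beta-1)>1$. So all large indices $i$ are splittable and not tight, and $S_{i-1}-u_i\ge\delta u_i$ for a fixed $\delta>0$. In testing $u_i\in G_{i-1}$, the use of (G1) at level $l$ requires $u_l>\delta u_i$. After a bounded number of such steps, (G2) must therefore apply.

Thus \eqref{confl} holds for every large $i$, with a pair $(m,c)$ from a finite set. A pair that occurs infinitely often satisfies
\[
b(\beta^{-1}+\dots+\beta^{1-m})+c\beta^{-m}=1 .
\]
The left side increases strictly with $(m,c)$ in the lexicographic order, so there is only one such pair.
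\end{proof}

\section{Values and zeros of $\Phi$}\label{values}

Here the system is admissible. For a splittable $j$, put $y_j:=\bt^{s^j}$, and let $\ell_j$ be the number of summands, with multiplicity, on the right side of (A1). For equal variables, $y_j=t^{\ell_j-1}$.

\begin{lemma}\label{moves}
The determinant in Theorem \ref{main} equals $A+B$, where $(A,B)$ is obtained from $(1,0)$ by a sequence of moves of the forms
\[
(A,B)\mapsto\big(A,\,y_j(A+B)\big),\qquad (A,B)\mapsto(A+B,\,y_jB),\qquad (A,B)\mapsto(A+B,\,0).
\]
\end{lemma}

\begin{proof}
Use the notation of \eqref{rec}, with $D_{-1}=1$. We pass from $(D_{l-2},D_{l-1}-D_{l-2})$ to $(D_{l-1},D_l-D_{l-1})$ as follows. If $C_l$ is not linked, apply the third move, and then the first move for each $j\in J_l$, from last to first. If $C_l$ is linked, apply the second move for the last term of $J_l$, and then the first move for the others, from last to first. In both cases \eqref{rec} shows that the result is the required pair.
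\end{proof}

\begin{theorem}\label{roots}
If all $\ell_j$ are even, then $|\chi(n)|\le1$ for all $n$.

If all $\ell_j\equiv0\pmod3$, or all $\ell_j\equiv2\pmod3$, then the numbers of partitions of $n$ whose number of parts is congruent to $0$, $1$, $2$ modulo $3$ differ from each other by at most $1$.
\end{theorem}

\begin{proof}
Put $t=-1$ in the first case and $t=e^{2\pi i/3}$ in the second. Then all $y_j$ equal the same root of unity $\zeta$, of order $2$ or $3$. Let $\kappa=|1-\zeta|^2\ge3$. Consider the Hermitian form
\[
Q(A,B)=|(1-\zeta)A+B|^2+(\kappa-1)|B|^2=|\zeta A+(\zeta-1)B|^2+(\kappa-1)|A|^2 ,
\]
a version of Squier's form for the Burau representation \cite{Sq}. The second expression shows that the first move preserves $Q$, and the first expression does the same for the second move.

Let $(A,B)$ be obtained from $(1,0)$ by these two moves. One more move makes $A+B$ the first coordinate. Hence
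\[
|A+B|^2\le\frac{Q(1,0)}{\kappa-1}=\frac\kappa{\kappa-1}<2 .
\]
The left side is an integer, so it is at most $1$. The third moves cut the determinant into a product of such numbers $A+B$. Thus $|\Phi(n;t)|\le1$.

In the second case, let $N_0,N_1,N_2$ be the three counts. Then $|\Phi(n;t)|^2=\frac12\sum_{a<b}(N_a-N_b)^2$, and the claim follows.
\end{proof}

For Fibonacci numbers the first assertion is due to Robbins \cite{R}. It was proved for their initial segments by Zhao \cite{Z}, and for recurrences of fixed even order by Diao \cite{D}. The Fibonacci case of the second assertion is due to Shallit \cite{Sh}; see also \cite{W2}.

\begin{theorem}\label{zeros}
Let $n$ have a partition, and let the $t_i$ be nonzero complex numbers. If all $|y_j|\le\phi^{-2}$, or all $|y_j|\ge\phi^2$, then $\Phi(n;\bt)\ne0$. Both constants are best possible, already for the Fibonacci system with equal variables.
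\end{theorem}

\begin{proof}
If $A\ne0$ and $|B|\le|A|/\phi$, then
\[
\phi^{-2}|A|\le|A+B|\le\phi|A| .
\]
When all $|y_j|\le\phi^{-2}$, these inequalities show that the three moves preserve the set of such pairs. This set contains $(1,0)$, and $A+B\ne0$ on it.

When all $|y_j|\ge\phi^2$, use instead the set of nonzero pairs with $B=0$ or $|A|\le|B|/\phi$. The same inequalities, with $A$ and $B$ interchanged, show that it is preserved. Again $A+B\ne0$ on it.

For sharpness, take $n=f_5+f_9+\dots+f_{4\lambda+1}$. Then \eqref{rec} becomes the Chebyshev recurrence $D_l=(1+t+t^2)D_{l-1}-t^2D_{l-2}$, with $D_1=1+t+t^2$. So $D_\lambda$ vanishes when
\[
t+1+t^{-1}=-2\cos\frac\pi{\lambda+1}.
\]
As $\lambda\to\infty$, the two solutions tend to $-\phi^2$ and $-\phi^{-2}$.
\end{proof}

\begin{remark}
The $q$-rationals of \cite{MO1} satisfy $[0]_q=0$, $[x+1]_q=q[x]_q+1$ and $[x/(x+1)]_q=q[x]_q/(q[x]_q+1)$. So for rational $x\ge0$ we have $q[x]_q=B/A$, where $(A,B)$ is obtained by the first two moves with $y_j=q$. By the proof above, $|q[x]_q|\le\phi^{-1}$ for $|q|\le\phi^{-2}$. The $k$th Taylor coefficient of $[x]_q$ is therefore at most $\phi^{2k+1}$ in absolute value.

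The $q$-reals are coefficientwise limits of $q$-rationals \cite{MO2}. Hence, for every real $x>0$, the series $[x]_q$ has radius of convergence at least $(3-\sqrt5)/2$. This is the inequality conjectured in \cite{LMOV}; a weaker bound is proved in \cite{Et}. The argument is short enough that it may have been noticed elsewhere.
\end{remark}

\section{Two upper bounds for $F(n)$}\label{upper}

In the Fibonacci system $F(n)\le\sqrt{n+1}$, see \cite[Cor.~6.4]{W} and \cite{St}. Unlike the formula, this bound depends only on the growth of the parts.

\begin{theorem}
Let $b_i=1$ for all $i$, let $u_1<u_2$, and let $u_i\ge u_{i-1}+u_{i-2}$ for $i\ge3$. Then $F(n)\le\sqrt{n+1}$ for all $n\ge0$.
\end{theorem}

\begin{proof}
Put $E_l=S_{l-1}+2-\phi u_l$. Then $E_1\le\phi^{-2}$ and $E_2<0$. For $l\ge3$,
\[
E_l-E_{l-1}=\phi^2u_{l-1}-\phi u_l\le u_{l-1}-\phi u_{l-2}=\phi^{-1}(E_{l-2}-E_{l-1}).
\]
So $E_l\le\max(E_{l-1},E_{l-2})$, and $E_l\le\phi^{-2}$ for all $l$.

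Let $F_l(n)$ count the partitions supported on the first $l$ indices. We prove $F_l(n)^2\le n+1$ by induction on $l$, the case $l=0$ being clear. We have $F_l(n)=\alpha+\beta$, where
\[
\alpha=F_{l-1}(n-u_l),\qquad \beta=F_{l-1}(n)=F_{l-1}(S_{l-1}-n).
\]
If $\alpha\beta=0$, the inductive hypothesis suffices. Otherwise it gives $\alpha^2\le n-u_l+1$ and $\beta^2\le S_{l-1}-n+1$. Since $2\alpha\beta\le\phi\alpha^2+\phi^{-1}\beta^2$, we get
\[
(\alpha+\beta)^2\le\alpha^2+\phi(\alpha^2+\beta^2)\le n+1+\phi E_l<n+2 .\qedhere
\]
\end{proof}

Now return to the Fibonacci system. Put $e_q=f_qf_{q+1}+2(-1)^{q+1}$. For $i\ge5$, let $X_i$ consist of $0$, the numbers $f_q^2$, and, if $i$ is even, the numbers $e_q$, where $1\le q\le\lceil i/2\rceil-2$.

\begin{theorem}\label{hull}
For $i\ge5$, the convex hull of the points $(n,F(n))$ with $f_i-1\le n\le f_{i+1}-1$ is spanned by those with $n=f_i-1+x$ or $n=f_{i+1}-1-x$, where $x\in X_i$.
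\end{theorem}

Conjecture 9.1 of \cite{W} is this statement for $i>7$, with $\lfloor i/2\rfloor$ in place of $\lceil i/2\rceil$. The change is necessary for odd $i$: for $i=9$ the conjectured list misses the maximum $F(63)=8$.

\begin{proof}
Put $g(x)=F(x-1)$, with $g(0)=0$, and $g_i(x)=g(f_i+x)$ for integers $0\le x\le f_{i-1}$. From a partition of $f_i-1+x$, delete $f_i$ if it occurs, and otherwise take the complement in $\{f_1,\dots,f_{i-1}\}$. This gives $g_i(x)=g(x)+g(f_{i-1}-x)$. Hence $g_i$ is symmetric, and
\begin{equation}\label{wave}
g_i(x)=g(x)+g_{i-2}(x)\qquad(0\le x\le f_{i-3}).
\end{equation}

We use the following part of \cite[Th.~6.2]{W}. For $i=2k+1\ge5$, the maximum of $g_i$ is $f_{k+1}$, and it is attained at $f_{k-1}^2$ and $f_k^2$. For $i=2k\ge6$, the maximum is $2f_{k-1}$, and it is attained at $e_{k-2}$, $f_{k-1}^2$ and $e_{k-1}$. So $g_i$ is maximal at $x_i:=\max X_i$ and at all points of $X_{i+2}\setminus X_i$, which lie to the right of $x_i$. Moreover, $f_i+x_i$ equals $f_{k+1}^2$ in the first case and $e_k$ in the second.

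Let $P$ be the increasing concave piecewise linear function with vertices $(0,0)$ and $(f_q^2,f_q)$, $q\ge1$. Its slope on $[f_q^2,f_{q+1}^2]$ is $1/f_{q+2}$. We have $e_1=e_2=4$, and $e_q-f_q^2=f_{q-3}f_{q+2}$ for $q\ge3$. Thus $P(e_q)=2f_{q-1}$, and $g=P$ at all the points $f_q^2$ and $e_q$.

We prove two assertions by induction on $i\ge5$.
\begin{itemize}
\item[(1)] There is a nondecreasing concave function $H_i\ge g_i$, equal to $g_i$ on $X_i$, linear between consecutive points of $X_i$, and constant after $x_i$.
\item[(2)] $g\le P$ on $[0,f_{i+1}]$.
\end{itemize}
For $i=5,6$ they follow from the values
\[
g(1),\dots,g(21)=1,1,1,2,1,2,2,1,3,2,2,3,1,3,3,2,4,2,3,3,1 .
\]
Let $i\ge7$, so that $x_i\le f_{i-3}$. Put $H_i=P+H_{i-2}$ on $[0,x_i]$, and extend it by a constant. By \eqref{wave} and the inductive hypothesis, $g_i\le H_i$ on $[0,x_i]$, with equality on $X_i$. The inequality persists after $x_i$, since $g_i(x_i)$ is the maximum. This proves (1).

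For $x\le x_i$, the concavity of $P$ gives
\[
H_i(x_i)-H_i(x)\ge P(x_i)-P(x)\ge P(f_i+x_i)-P(f_i+x).
\]
Since $H_i(x_i)=P(f_i+x_i)$, we obtain $H_i(x)\le P(f_i+x)$. This also holds for $x>x_i$, because $P$ increases. So (2) follows.

By (1) and symmetry, $1\le g_i(x)\le\min\big(H_i(x),H_i(f_{i-1}-x)\big)$. These bounds define a convex polygon whose vertices are among the points listed in the theorem.
\end{proof}

\end{document}
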